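\documentclass{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\def\H{\mathbb H}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\FF{\mathscr F}
\def\GG{\mathscr G}
\def\sg{\mathfrak g}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of Yang's basis theorem for modular units on $X_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\FF_1^\infty(N)$ be the group of modular functions on $X_1(N)$
  whose zeros and poles all lie over the cusp $\infty$ of $X_0(N)$.
  Yang found an explicit basis of this group for every $N\ge5$, relying
  on Yu's cuspidal class number formula and on Yu's description of the
  group. We give a short proof of Yang's theorem that needs neither
  result. It rests on one criterion, valid at all levels, which is
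  checked by observing that a matrix of exponents is triangular. The
  criterion also yields a simpler basis, read off from the polynomial
  $(1-X^N)/\Phi_N(X)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge5$. A \emph{modular unit} on $X_1(N)$ is a modular function on
$\Gamma_1(N)$ without zeros or poles in the upper half-plane $\H$. The
curve $X_1(N)$ has $\phi(N)/2$ cusps above the cusp $\infty$ of
$X_0(N)$. We call them the \emph{$\infty$-cusps}, and write
$\FF_1^\infty(N)$ for the group of modular units having order zero at
all other cusps. The differences of the $\infty$-cusps generate a finite
subgroup of the Jacobian $J_1(N)$, and a basis of $\FF_1^\infty(N)$
gives a presentation of that subgroup.

The general theory of modular units is due to Kubert and Lang
\cite{KL4,KL}. Extending work of Klimek and of Kubert and Lang, Yu
\cite{Yu} computed the order of the above subgroup of $J_1(N)$ in terms
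of generalized Bernoulli numbers. For $N$ not a prime power, Yu also
proved that $\FF_1^\infty(N)$ consists, up to scalars, of the products
of Siegel functions that satisfy an \emph{orbit condition}. Yang
\cite[Theorems 1--5]{Yang} then gave an explicit basis of
$\FF_1^\infty(N)$ for every $N\ge5$. For prime powers, Yang's proof
computes the index of a lattice of divisors, using Bernoulli
determinants and distribution relations, and compares it with Yu's
formula. For other levels, it starts from Yu's description and solves
the linear equations of the orbit condition.

Later Streng \cite{Streng} determined the larger group of all modular
units on $X_1(N)$ defined over $\Q$, by a streamlined form of the
argument of \cite{KL4}. This result underlies the recent work of
Brunault \cite{Brunault} and of Huber, Opoku and Ye \cite{HOY} on the
rational cuspidal class group. It does not by itself single out a basis
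of the subgroup $\FF_1^\infty(N)$.

In this article we prove all five of Yang's theorems, with the same
bases, from first principles. The idea is the following. Modulo
scalars, $\FF_1^\infty(N)$ has rank at most $r=\phi(N)/2-1$, so any $r$
independent elements generate it up to extraction of roots. A root that
is modular on $\Gamma_1(N)$ still has integral exponents $c_n$ in its
expansion $q^\nu\prod(1-q^n)^{c_n}$. Hence no new root can occur if the
matrix of exponents of the $r$ elements has an $r\times r$ minor equal
to $\pm1$. For Yang's functions such a minor can be seen directly, apart
from one step of index $p$ when $N$ is a power of a prime $p$.

The plan of combining a rank count with the integrality of
$q$-expansions comes from Kubert and Lang \cite{KL4}, and our argument
is closest to Streng's version of it \cite[Section 4]{Streng}. The
exponents $c_n$ are also a central tool in \cite{NNWZZ}. Our
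contribution is to apply this plan inside $\FF_1^\infty(N)$, to the
proposed basis itself, so that no prior description of a group of units
is required. We use no class number formula, no non-vanishing of
Bernoulli numbers and no distribution relation. We also do without the
theorem on bounded denominators of modular forms that is used in
\cite{KL4,Streng}. The only inputs are three textbook facts, listed in
Section \ref{subsection: notations}.

Section \ref{section: methodology} proves the criterion. Sections
\ref{section: prime powers} and \ref{section: non-prime powers} deduce
Yang's theorems from it. Section \ref{section: uniform}, which depends
only on Section \ref{section: methodology}, gives a simpler basis that
we have not found in the literature.

\section{Methodology}\label{section: methodology}

\subsection{Notations and conventions}\label{subsection: notations}

Throughout, $N\ge5$ and
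$$
  r=\phi(N)/2-1,\qquad N'=N\gcd(2,N),\qquad q^x=e^{2\pi ix\tau}.
$$
A \emph{basis} of $\FF_1^\infty(N)$ means a $\Z$-basis of
$\FF_1^\infty(N)/\C^\times$. A cusp $a/c$ in lowest terms is an
$\infty$-cusp exactly when $N\mid c$.

Let $B(x)=x^2-x+1/6$. For $(x,y)\in\Q^2\setminus\Z^2$, put
$z=e^{2\pi i(x\tau+y)}$. The Siegel function
\begin{equation}\label{eq: Siegel}
  \sg_{(x,y)}(\tau)=-e^{\pi iy(x-1)}q^{B(x)/2}(1-z)
  \prod_{n\ge1}(1-q^nz)(1-q^n/z)
\end{equation}
is holomorphic and nowhere zero on $\H$. The product shows that
$\sg_{(x+1,y)}=-e^{-\pi iy}\sg_{(x,y)}$ and $\sg_{(-x,0)}=-\sg_{(x,0)}$.
For an integer $g$ not divisible by $N$, set
$$
  E_g(\tau)=-\sg_{(g/N,0)}(N\tau),\qquad\text{so that}\qquad
  E_{g+N}=E_{-g}=-E_g.
$$
We call $g$ the \emph{index} of $E_g$. For $M\mid N$, the function
written $E_h^{(M)}(N\tau/M)$ in \cite{Yang} is our $E_{hN/M}$.

Let $f=Cq^\nu f^*$, where $C\in\C^\times$, $\nu\in\Q$ and
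$f^*\in1+q\C[[q]]$. Solving for one coefficient at a time gives a unique
formal expansion
$$
  f^*=\prod_{n\ge1}(1-q^n)^{c_n(f)},\qquad c_n(f)\in\C,
$$
and shows that all $c_n(f)$ are integers if and only if
$f^*\in\Z[[q]]$. Clearly $c_n(f_1f_2)=c_n(f_1)+c_n(f_2)$. By
\eqref{eq: Siegel}, every $c_n(E_g)$ is an integer, and for $N\nmid2n$
we have
\begin{equation}\label{eq: cn}
  c_n(E_g)=\begin{cases}1,&\text{if }g\equiv\pm n\pmod N,\\
  0,&\text{otherwise.}\end{cases}
\end{equation}

We take the following facts as known.
\begin{enumerate}
\item[(A)] For each $\gamma\in SL(2,\Z)$ there is a twelfth root of
  unity $\epsilon(\gamma)$ such that
  $\sg_{(x,y)}(\gamma\tau)=\epsilon(\gamma)\sg_{(x,y)\gamma}(\tau)$ for
  all $(x,y)$. See \cite[Chapter 2, \S1]{KL} or
  \cite[Lemma 2.13]{Streng}.
\item[(B)] The function field of $X_0(N)$ is $\C(J(\tau),J(N\tau))$,
  where $J=q^{-1}+744+\cdots\in\Z((q))$ is the modular invariant. The
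  function field of $X_1(N)$ is Galois over it, with group
  $\Gamma_0(N)/\pm\Gamma_1(N)$. See \cite[Section 7.5]{DS}.
\item[(C)] The ring $\Z[[q]]$ is a unique factorization domain
  \cite[Theorem 72]{Kaplansky}, hence is integrally closed in its field
  of fractions.
\end{enumerate}

\subsection{Properties of Siegel functions}

Let $\gamma=\mat abcd\in SL(2,\Z)$ and $t=\gcd(c,N)$. Choose
$\gamma'\in SL(2,\Z)$ with first column $(Na/t,c/t)$. Then
$\mat N001\gamma=\gamma'\mat t*0{N/t}$, so $N\gamma\tau=\gamma'\tau'$,
where $\tau'-t^2\tau/N$ is a rational constant. By (A), we have
$E_g(\gamma\tau)=-\epsilon(\gamma')\sg_{(ag/t,y)}(\tau')$ for some
$y$. Replacing $ag/t$ by its fractional part changes this only by a
constant factor, so \eqref{eq: Siegel} gives
\begin{equation}\label{eq: order}
  E_g(\gamma\tau)\sim Cq^{t^2B(\{ag/t\})/(2N)}\quad
  \text{as }\tau\to i\infty,\qquad C\neq0.
\end{equation}
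If $\gamma\in\Gamma_0(N)$, we may take $\gamma'=\mat a{Nb}{c/N}d$. Then
$\tau'=N\tau$ and $y=bg$, whence
\begin{equation}\label{eq: transformation}
  E_g(\gamma\tau)=\epsilon(\gamma')e^{\pi ibg(ag/N-1)}E_{ag}(\tau).
\end{equation}

Following \cite{Yu,Yang}, we say that a finite product
$f=\prod_gE_g^{e_g}$, with $e_g\in\Z$, satisfies the \emph{orbit
condition} if
$$
  \sum_{g\equiv\pm h\ (\mathrm{mod}\ N/p)}e_g=0\qquad
  \text{for every prime }p\mid N\text{ and every }h\in\Z.
$$
We also put
$$
  Q(f)=\sum_gg^2e_g\in\Z/N'\Z.
$$
The next lemma is the easy direction of Yu's description, together with
the usual quadratic relation (see \cite{KL,Yang04,Yu}). We include the
proof.

\begin{Lemma}\label{lemma: membership}
  Let $f$ satisfy the orbit condition. Then $f\in\FF_1^\infty(N)$ if and
  only if $Q(f)=0$. If $N$ is not a prime power, then $Q(f)=0$ always
  holds.
\end{Lemma}

\begin{proof}
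  Every proper divisor of $N$ divides some $N/p$. Hence
  \begin{equation}\label{eq: psi}
    \sum_ge_g\psi(g)=0
  \end{equation}
  whenever $\psi$ is an even function from $\Z$ to an abelian group that
  has a proper divisor of $N$ as a period. In particular $\sum e_g=0$.
  Taking $\psi(g)=B(\{ag/t\})$ with $t<N$, we see from \eqref{eq: order}
  that $f$ has a finite nonzero limit at every cusp other than the
  $\infty$-cusps. At the $\infty$-cusps it is asymptotic to a multiple
  of a power of $q$. So $f\in\FF_1^\infty(N)$ if and only if $f$ is
  invariant under $\Gamma_1(N)$.

  Let $\gamma\in\Gamma_1(N)$, with $a=1+\kappa N$. We have
  $E_{ag}=(-1)^{\kappa g}E_g$, $g\equiv g^2\pmod2$ and $\sum e_g=0$, so
  \eqref{eq: transformation} gives
  $$
    f(\gamma\tau)=\zeta^{\sum g^2e_g}f(\tau),\qquad
    \zeta=(-1)^{b\kappa+b+\kappa}e^{\pi ib/N}.
  $$
  Here $\zeta^{N'}=1$. This is clear for even $N$. For odd $N$ we have
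  $\zeta^N=(-1)^{\kappa(b+1)}$, and if $\kappa$ is odd, then $a$ is even
  and $b$ is odd. For $\gamma=\mat1101$, the order of
  $\zeta=-e^{\pi i/N}$ is exactly $N'$. This proves the first assertion.

  If $N$ is not a prime power, each prime power $s$ exactly dividing $N$
  is a proper divisor of $N$, and is a period of
  $\psi(g)=g^2\bmod s\gcd(2,s)$. Applying \eqref{eq: psi} for each $s$
  gives $Q(f)=0$.
\end{proof}

\subsection{Method for all levels}

\begin{Lemma}\label{lemma: roots}
  Let $f\neq0$ be a modular function on $\Gamma_1(N)$ and $m$ a positive
  integer. If $mc_n(f)\in\Z$ for all $n$, then $c_n(f)\in\Z$ for all $n$.
\end{Lemma}

\begin{proof}
  Put $w=E_1^{12N}\in\Z((q))$. For $\gamma=\mat abcd\in\Gamma_0(N)$,
  formula \eqref{eq: transformation} gives $w\circ\gamma=E_a^{12N}$. By
  \eqref{eq: cn}, this equals $w$ exactly when $a\equiv\pm1\pmod N$.
  Also, $w$ is meromorphic at the cusps by \eqref{eq: order}. By (B),
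  therefore, the three series $J(\tau),J(N\tau),w\in\Z((q))$ generate
  the function field of $X_1(N)$ over $\C$.

  Scale $f$ to have leading coefficient $1$. Since the $c_n(f)$ are
  rational, $f\in\Q((q))$. Write $Sf=R$, where $R$ and $S\neq0$ are
  finite $\C$-linear combinations of elements of $\Z((q))$. Choose a
  $\Q$-linear map $\rho:\C\to\Q$ that is nonzero on some coefficient of
  $S$, and apply it coefficientwise. We get $\rho(S)f=\rho(R)$, where
  $\rho(R)$ and $\rho(S)\neq0$ are finite $\Q$-linear combinations of
  elements of $\Z((q))$. Thus $f^*$ lies in the field of fractions of
  $\Z[[q]]$. By hypothesis $(f^*)^m\in\Z[[q]]$, so $f^*\in\Z[[q]]$
  by (C).
\end{proof}

Let $v_1,\ldots,v_r$ be products of the $E_g$, each satisfying the orbit
condition. We call them a \emph{triangular system} if there are positive
integers $n_1,\ldots,n_r$, the \emph{pivots}, such that the matrix
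$\bigl(c_{n_j}(v_i)\bigr)_{i,j}$ is triangular with diagonal entries
$\pm1$. Our pivots will always satisfy $N\nmid2n_j$. So by
\eqref{eq: cn}, the entry $c_{n_j}(v_i)$ is simply the total exponent in
$v_i$ of the factors with index $\equiv\pm n_j\pmod N$.

\begin{Proposition}\label{prop: criterion}
  Let $v_1,\ldots,v_r$ be a triangular system. Then the $v_i$ are
  multiplicatively independent modulo $\C^\times$, and
  $$
    \FF_1^\infty(N)=\Bigl\{C\prod_iv_i^{k_i}:\ C\in\C^\times,\
    k_i\in\Z,\ \sum_ik_iQ(v_i)=0\Bigr\}.
  $$
  If $N$ is not a prime power, the $v_i$ form a basis of
  $\FF_1^\infty(N)$.
\end{Proposition}

\begin{proof}
  The matrix $A=\bigl(c_{n_j}(v_i)\bigr)$ lies in $GL(r,\Z)$, which
  gives the independence. By Lemma \ref{lemma: membership}, it remains
  to show that every $f\in\FF_1^\infty(N)$ is a scalar times a product
  of powers of the $v_i$.

  The group $\FF_1^\infty(N)/\C^\times$ embeds in the group of divisors
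  of degree $0$ on the $\infty$-cusps, which has rank $r$. By Lemma
  \ref{lemma: membership}, it contains the $r$ independent elements
  $v_i^{N'}$. Hence $f^m=C\prod v_i^{k_i}$ for some integers $m\ge1$ and
  $k_i$, and so
  $$
    mc_n(f)=\sum_ik_ic_n(v_i)\in\Z\qquad\text{for all }n.
  $$
  By Lemma \ref{lemma: roots}, the $c_n(f)$ are integers. Thus
  $(k_1,\ldots,k_r)A\equiv0\pmod m$, and $m$ divides every $k_i$. The
  holomorphic function $f/\prod v_i^{k_i/m}$ on $\H$ has constant $m$th
  power, so it is constant.
\end{proof}

\section{Prime power cases}\label{section: prime powers}

Let $N=p^k\ge5$. For $0\le\ell\le k$, let $\phi_\ell$ be the order of
the cyclic group $(\Z/p^\ell\Z)^\times/\pm1$, so that $\phi_0=1$ and
$\phi_k=r+1$. Let $a$ be a positive integer generating
$(\Z/N\Z)^\times/\pm1$, and let $b$ be an integer with
$ab\equiv1\pmod p$. Divide $\{1,\ldots,r\}$ into the possibly empty
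blocks
$$
  I_\ell=\{i:\ \phi_k-\phi_\ell<i\le\phi_k-\phi_{\ell-1}\},\qquad
  1\le\ell\le k.
$$
In particular $I_k=\{1,\ldots,s\}$, where $s=\phi_k-\phi_{k-1}\ge1$. For
$i\in I_\ell$, put
$$
  n_i=p^{k-\ell}a^{i-1},\qquad
  v_i=E_{n_i}\big/E_{n_ia^{\phi_{\ell-1}}}.
$$

\begin{Theorem}[{Yang \cite[Theorems 1--3]{Yang}}]
  \label{theorem: prime power}
  The functions
  $$
    v_1/v_2^{b^2},\ \ldots,\ v_{s-1}/v_s^{b^2},\quad v_s^p,\quad
    v_{s+1},\ \ldots,\ v_r
  $$
  form a basis of $\FF_1^\infty(p^k)$.
\end{Theorem}

Yang's three statements are the cases $k=1$, $k\ge2$ with $p$ odd, and
$p=2$ with $b=1$, respectively.

\begin{proof}
  Let $i\in I_\ell$. Since $a^{\phi_{\ell-1}}\equiv\pm1\pmod{p^{\ell-1}}$,
  the two indices of $v_i$ agree up to sign modulo $N/p$. So $v_i$
  satisfies the orbit condition. Both indices have additive order
  $p^\ell>2$ in $\Z/N\Z$, so $c_{n_j}(v_i)=0$ for $j\notin I_\ell$. For
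  $j\in I_\ell$, the integers $j-1$, $i-1$ and $i-1+\phi_{\ell-1}$ all
  lie in $[\phi_k-\phi_\ell,\phi_k-1]$, and the powers of $a$ with
  exponents in this range are distinct in $(\Z/p^\ell\Z)^\times/\pm1$.
  Hence $c_{n_i}(v_i)=1$, and $c_{n_j}(v_i)=0$ for $j<i$. Thus the $v_i$
  form a triangular system.

  Put $\delta=\gcd(2,p)$, so that $N'=\delta p^k$. For $x$ prime to $p$
  and $j\ge0$, we have $x\equiv\pm1\pmod{p^j}$ if and only if
  $x^2\equiv1\pmod{\delta p^j}$. Therefore the last factor in
  $$
    Q(v_i)=p^{2(k-\ell)}a^{2i-2}\bigl(1-a^{2\phi_{\ell-1}}\bigr),
    \qquad i\in I_\ell,
  $$
  is divisible by $\delta p^{\ell-1}$. It is not divisible by
  $\delta p^\ell$, because $\phi_{\ell-1}<\phi_\ell$ when $I_\ell$ is
  nonempty. So $Q(v_i)=0$ for $i>s$, while $Q(v_i)$ has order $p$ for
  $i\le s$. Moreover, $Q(v_i/v_{i+1}^{b^2})=(1-a^2b^2)Q(v_i)=0$ for
  $i<s$.

  The listed functions thus lie in the kernel of $Q$ on the free abelian
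  group $\langle v_1,\ldots,v_r\rangle$. This kernel has index $p$, and
  so visibly does the subgroup generated by the listed functions. The
  two coincide, and Proposition \ref{prop: criterion} finishes the proof.
\end{proof}

\noindent{\bf Example.} For $N=27$ and $a=2$, the functions
$v_1,\ldots,v_8$ are, up to sign,
$$
  \frac{E_1}{E_8},\ \frac{E_2}{E_{11}},\ \frac{E_4}{E_5},\
  \frac{E_8}{E_{10}},\ \frac{E_{11}}{E_7},\ \frac{E_5}{E_{13}},\
  \frac{E_3}{E_6},\ \frac{E_6}{E_{12}}.
$$
Triangularity says that no numerator occurs again further to the right.
With $b=-1$, the basis is $v_1/v_2,\ldots,v_5/v_6,v_6^3,v_7,v_8$.

\section{Non-prime power cases}\label{section: non-prime powers}

Suppose that $N$ has at least two distinct prime factors, and let $L$ be
the product of the primes dividing $N$. Let $M$ satisfy
$L\mid M\mid N$. Write $L=PK$, where $P$ is the product of the primes
whose squares divide $M$. For $h$ prime to $M$ and $k\mid K$, define
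$h(k)\in\{0,\ldots,M-1\}$ by
$$
  h(k)\equiv0\pmod k,\qquad h(k)\equiv h\pmod{M/k}.
$$
With $\mu$ the M\"obius function, put
$$
  F_{M,h}=\prod_{k\mid K,\ k\neq M}E_{h(k)N/M}^{\mu(k)},\qquad
  S_M=\Bigl\{g:\ 0<g<\frac M{2P},\ \gcd(g,L)=1\Bigr\}.
$$
The restriction $k\neq M$ matters only when $M=L$. Let $\GG_L$ be the
family of quotients $F_{L,g_i}/F_{L,g_{i+1}}$, where $g_1,g_2,\ldots$
are the elements of $S_L$ in any order. For $M\neq L$, let $\GG_M$ be
the family of functions
$$
  G_{M,g,\mathbf m}=\prod_{d\mid P}F_{M,h_d}^{\mu(d)},\qquad
  h_d=g+\sum_{p\mid d}m_p\frac Mp,
$$
where $g\in S_M$ and $\mathbf m=(m_p)_{p\mid P}$ with $1\le m_p\le p-1$.

\begin{Theorem}[{Yang \cite[Theorems 4 and 5]{Yang}}]
  \label{theorem: non-prime power}
  The families $\GG_M$ with $L\mid M\mid N$ together form a basis of
  $\FF_1^\infty(N)$.
\end{Theorem}

\begin{proof}
  By Proposition \ref{prop: criterion}, it is enough to show that they
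  form a triangular system.

  \emph{There are $r$ functions.} Since $L\mid M/P$, we have
  $|S_M|=\phi(M/P)/2$. So $\GG_M$ has $\phi(M/P)\phi(P)/2$ members, or
  one fewer if $M=L$. A prime power $p^i$ exactly dividing $M$
  contributes to $\phi(M/P)\phi(P)$ the factor $\phi(p)$ if $i=1$, and
  $\phi(p^i)-\phi(p^{i-1})$ if $i\ge2$. The sum over $M$ telescopes at
  each prime, and the total is $\phi(N)/2-1$.

  \emph{The orbit condition holds.} In a member of $\GG_L$ we may
  formally restore the terms with $k=L$, since they have index $0$ and
  cancel each other. Fix a prime $p\mid N$. If $p\mid K$, pair each $k$
  prime to $p$ with $pk$; then $h(k)\equiv h(pk)\pmod{M/p}$. If
  $p\mid P$, pair each $d$ prime to $p$ with $pd$; then
  $h_d(k)\equiv h_{pd}(k)\pmod{M/p}$. In both cases the factors fall
  into pairs with opposite exponents and with indices congruent modulo
  $N/p$.

  \emph{The matrix is triangular.} Give $F_{L,g_i}/F_{L,g_{i+1}}$ the
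  pivot $g_iN/L$, and give $G_{M,g,\mathbf m}$ the pivot $h_PN/M$. In
  $\Z/N\Z$, the pivots of $\GG_{M'}$ have additive order $M'$, a
  multiple of $L$. The index $h(k)N/M$ has order $M/k$, which is a
  multiple of $L$ only if $k=1$. So only the factors with $k=1$
  contribute, and the matrix is block diagonal with one block for each
  $M$. The block for $M=L$ has $1$ on the diagonal, $-1$ just above it,
  and $0$ elsewhere.

  Let $M\neq L$, and suppose that $h_d\equiv\pm h'_P\pmod M$, where
  $h_d$ comes from $(g,\mathbf m)$ and $h'_P$ from $(g',\mathbf m')$.
  Reduce modulo $M/P$. As $0<g,g'<M/(2P)$, the sign is $+$ and $g=g'$.
  Then
  $$
    \sum_{p\mid d}m_p\frac Pp\equiv\sum_{p\mid P}m'_p\frac Pp\pmod P,
  $$
  and reducing modulo each $p\mid P$ gives $d=P$ and
  $\mathbf m=\mathbf m'$. So the block for $M$ is $\mu(P)$ times the
  identity matrix.
\end{proof}

\noindent{\bf Example.} For $N=36$ we have $r=5$, and the functions are,
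up to sign,
$$
  \frac{E_3}{E_{15}},\quad \frac{E_2E_4}{E_{14}E_{16}},\quad
  \frac{E_2E_8}{E_{10}E_{16}},\quad \frac{E_1E_5}{E_{13}E_{17}},\quad
  \frac{E_1E_7}{E_{11}E_{17}}.
$$
They satisfy the orbit condition, and each has a factor that occurs in
no other, namely $E_{15}$, $E_{14}$, $E_{10}$, $E_5$ and $E_7$. This
alone shows that they form a basis.

\section{A uniform basis}\label{section: uniform}

There is a triangular system given by one formula at all levels. Let
$\Phi_N$ be the $N$th cyclotomic polynomial, and put
$$
  \Psi(X)=\frac{1-X^N}{\Phi_N(X)}=\sum_{n=0}^{N-\phi(N)}\lambda_nX^n,
  \qquad u_i=\prod_{n=0}^{N-\phi(N)}E_{i+n}^{\lambda_n}\quad(1\le i\le r).
$$

\begin{Theorem}\label{theorem: uniform}
  If $N$ is not a prime power, then $u_1,\ldots,u_r$ form a basis of
  $\FF_1^\infty(N)$. If $N=p^k$, then $u_i=E_i/E_{i+N/p}$, and a basis
  is given by $u_1^p$ and $u_i/u_1^{t_i}$ for $2\le i\le r$. Here $t_i=i$
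  if $k\ge2$, and $3t_i\equiv2i+1\pmod p$ if $k=1$.
\end{Theorem}

\begin{proof}
  For each prime $p\mid N$, the polynomial $X^i\Psi(X)$ is divisible by
  $1-X^{N/p}$. So its coefficients sum to zero over each residue class
  modulo $N/p$, and $u_i$ satisfies the orbit condition. The indices in
  $u_i$ lie between $i$ and $N-\phi(N)+r=N-r-2$. Hence $c_j(u_i)=0$ for
  $j<i$, and $c_i(u_i)=\lambda_0=1$. Thus the $u_i$ form a triangular
  system with pivots $1,\ldots,r$.

  If $N=p^k\ge5$, then $\Psi=1-X^{N/p}$ and $Q(u_i)=-(2i+N/p)N/p$. So
  $Q(u_1)$ has order $p$ and $Q(u_i)=t_iQ(u_1)$. Both assertions now
  follow from Proposition \ref{prop: criterion}.
\end{proof}

\noindent{\bf Remark.} Lemma \ref{lemma: membership} and Theorem
\ref{theorem: uniform} also reprove Yu's description
\cite[Theorem B]{Yang}: if $N$ is not a prime power, then
$\FF_1^\infty(N)$ consists exactly of the nonzero scalar multiples of
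the products that satisfy the orbit condition.
\medskip

\noindent{\bf Example.} For $N=14$ we have $\Psi=1+X-X^7-X^8$, so
$u_1=E_1E_2/(E_8E_9)$ and $u_2=E_2E_3/(E_9E_{10})$. By
\eqref{eq: order}, their orders at the cusps $1/14$, $3/14$, $5/14$ are
$(2,-1,-1)$ and $(1,-2,1)$. These span a subgroup of index $3$ in the
group of divisors of degree $0$ on the three cusps, in agreement with
\cite[Table 1]{Yang}.

\end{document}
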